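\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,parskip}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\err}{err}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\title{Clique minors in lifts and in graphs with many dominating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h(G)$ be the order of a largest clique minor of $G$. We show that $h(G)>n/6$ for every finite lift $G$ of $K_n$. This answers a question of Drier and Linial, whose lower bound had order $n/\sqrt{\log n}$. We also show that $h(G)=\Omega(n)$ for every graph with $n$ disjoint dominating sets. More generally, if $G$ has an $n$-colouring in which closed neighbourhoods miss at most $qn$ colours on average, where $1/n\leq q\leq 1/2$, then $h(G)=\Omega\big(n\sqrt{\log(1/q)/\log n}\big)$. This is tight up to an absolute constant for every such $q$.
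\end{abstract}

\maketitle

\section{Introduction}

A \textsl{model} of a graph $H$ in a graph $G$ assigns to the vertices of $H$ disjoint non-empty connected subsets of $V(G)$, called \textsl{branch sets}, so that adjacent vertices receive sets joined by an edge. When a model exists, $H$ is a \textsl{minor} of $G$. The \textsl{Hadwiger number} $h(G)$ is the largest $t$ for which $K_t$ is a minor of $G$. All our graphs are finite and simple, and logarithms are natural.

An \textsl{$\ell$-lift} of $H$ is formed by replacing each vertex with an independent set of size $\ell$, its \textsl{fibre}, and each edge with a perfect matching between the corresponding fibres. A lift looks locally like $H$, but it may have no short cycles, and its Hadwiger number may be smaller than that of $H$. We are interested in how much smaller it can be.

Kostochka \cite{Kostochka} and Thomason \cite{Thomason84} proved that average degree $d$ forces a clique minor of order $\Omega(d/\sqrt{\log d})$, and random graphs show that this cannot be improved in general \cite{BCE}. Drier and Linial began the study of minors in lifts, and their results include the following.

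\begin{theorem}[\cite{DL}]\label{T:DL}
Every lift $G$ of $K_n$ has $h(G)=\Omega(n/\sqrt{\log n})$. Almost every $2$-lift of $K_n$ has $h(G)=(\frac12+o(1))n$, and if $\ell=O(\log n)$ then almost every $\ell$-lift has $h(G)=\Theta(n)$.
\end{theorem}

They also proved a linear lower bound for all $2$-lifts, and asked whether a lift of $K_n$ can have Hadwiger number $o(n)$. Fox \cite{Fox} raised the question again. Buci\'c, Christoph, M\"uyesser and Steiner \cite{BCMS} have since obtained sharp results on topological cliques in random lifts, but for arbitrary lifts we know of no improvement on the order of magnitude in Theorem~\ref{T:DL}. Lifts of $K_n$ can be bipartite, so the recent proof of the linear Hadwiger conjecture \cite{NS} gives no information here.

Our first theorem answers the question of Drier and Linial.

\begin{theorem}\label{T:lift}
Let $s\geq1$ and $n>5s$ be integers. Then every lift of $K_n$ contains $K_{s,n-5s}$ as a minor. In particular, for all $n$, every lift $G$ of $K_n$ has $h(G)>n/6$.
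\end{theorem}

\begin{cor}\label{C:lift}
If $G$ is a lift of a non-empty graph $H$, then $h(G)>h(H)/6$.
\end{cor}

By Theorem~\ref{T:DL}, the best constant lies between $1/6$ and $1/2$; we do not determine it. Finiteness is essential, since the universal cover of $K_n$ is a tree.

A set of vertices is \textsl{dominating} if it meets every closed neighbourhood. Each fibre of a lift of $K_n$ is dominating, and it turns out that this property alone forces a linear clique minor. The following definition allows domination to fail at a given rate.

\begin{dfn}
An assignment of $n$ colours to the vertices of a non-empty graph, not necessarily a proper colouring, is \textsl{$q$-deficient} if the number of colours absent from the closed neighbourhood of $v$, averaged over all vertices $v$, is at most $qn$.
\end{dfn}

We state our general result for books. The book $K^*_{a,b}$ consists of a clique of order $a$ completely joined to an independent set of order $b$.

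\begin{theorem}\label{T:main}
There is an absolute constant $0<c<1$ such that the following holds. Let $n\geq2$ and $1/n\leq q\leq1/2$, and let $G$ have a $q$-deficient $n$-colouring. Then $K^*_{a,b}$ is a minor of $G$ for all positive integers $a\leq b\leq cn$ with
\[
ab\leq c^2n^2\,\frac{\log(1/q)}{\log n}.
\]
In particular, $h(G)>cn\sqrt{\log(1/q)/\log n}$.
\end{theorem}

A graph of minimum degree $d$ has a $\frac12$-deficient colouring with $\Omega(d)$ colours, as a random colouring shows. For constant $q$, Theorem~\ref{T:main} therefore agrees in order of magnitude with the Kostochka--Thomason bound, and with the bound of Wales \cite{Wales} for $K_{ft/\log t,t}$. The new content is the gain as $q$ decreases. At $q=1/n$ we obtain the corollary below. Here $G$ is an \textsl{emulator} of $H$ if there is a surjective homomorphism $\phi:G\to H$ mapping $N(v)$ onto $N(\phi(v))$ for every vertex $v$.

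\begin{cor}\label{C:dom}
Every non-empty graph $G$ with $n$ disjoint dominating sets has $h(G)>cn$. If $G$ is an emulator of a non-empty graph $H$, then $h(G)>c\,h(H)$.
\end{cor}

Thus the domatic number of a graph with no $K_t$ minor is $O(t)$. We complement these results with two constructions. The first shows that Theorem~\ref{T:main} is tight apart from the value of $c$.

\begin{theorem}\label{T:tight}
For all sufficiently large $n$ and all $1/n\leq q\leq1/2$, some graph on $n$ vertices has a $q$-deficient $n$-colouring, but has no $K_{a,b}$ minor with $ab\geq n^2\log(1/q)/\log n$.
\end{theorem}

The second shows that Corollary~\ref{C:dom} has no fractional version. The \textsl{fractional domatic number} is the largest total of non-negative weights on dominating sets such that the sets containing any one vertex have total weight at most $1$.

\begin{theorem}\label{T:frac}
For every $C$ there is a graph $G$ whose fractional domatic number exceeds $C\,h(G)$.
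\end{theorem}

The weighting step in our proof of Theorem~\ref{T:main} comes from the work of Wales \cite{Wales}, which builds on Myers and Thomason \cite{MT} and on Thomason and Wales \cite{TW}. There, different classes of vertices of the minor receive branch sets of different sizes, and adjacency between the sets is arranged before they are made connected. In a lift, one class of our minor is built from fibres, and the other from single vertices. The connecting step of \cite{Wales} cannot be reused, because it relies on first passing to a highly connected minor, and this destroys the fibres. Most of our work goes into connecting the branch sets.

\section{Lifts of complete graphs}\label{S:lifts}

Duchet and Meyniel \cite{DM} observed that the components of a dominating set can be joined at a cost of two vertices each. We do this to many fibres at once. We may not manage to connect any of them completely, but when no further progress is possible the minor is already present.

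\begin{proof}[Proof of Theorem~\ref{T:lift}]
Let $G$ be an $\ell$-lift of $K_n$, let $Y_1,\dotsc,Y_s$ be distinct fibres, and put $m=n-s$. Deleting these fibres leaves an $(m-1)$-regular graph $R$ on $m\ell$ vertices.

We maintain a family of disjoint connected sets, called \textsl{blocks}, each with a label in $\{1,\dotsc,s\}$. At the start, each vertex of $Y_i$ forms a block with label $i$. For $x\in V(R)$, let $\beta_i(x)$ be the block currently containing the unique neighbour of $x$ in $Y_i$. Suppose that $R$ has an edge $xx'$ with $\beta_i(x)\neq\beta_i(x')$ for some $i$. We then replace these two blocks with the connected set $\beta_i(x)\cup\{x,x'\}\cup\beta_i(x')$, give it label $i$, and delete $x$ and $x'$ from $R$. We repeat this for as long as possible.

Each step reduces the number of blocks, so there are $u<s\ell$ steps. Since $m>4s$, the final graph $R$ is non-empty. It has at most $m\ell$ vertices and at least $(m-1)(m\ell/2-2u)$ edges, so its average degree is at least
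\[
(m-1)(1-4s/m)\geq m-1-4s.
\]
Hence it has a component $K$ with at least $m-4s=n-5s$ vertices. No further step is possible, so each $\beta_i$ takes a single value $B_i$ on $K$. The blocks $B_1,\dotsc,B_s$ have different labels, and every vertex of $K$ has a neighbour in each of them. This gives a $K_{s,n-5s}$ minor.

For $n\geq6$, take $s=\floor{n/6}$. Contracting $s-1$ disjoint edges of $K_{s,s}$ gives $K_{s+1}$, so $h(G)>n/6$. For $n<6$ this inequality is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:lift}]
Let $G$ be an $\ell$-lift of $H$, and take a model of $K_n$ in $H$, where $n=h(H)$. Keep a spanning tree of each branch set and one edge between each pair of branch sets, and consider the part of $G$ lying above this subgraph. Above each tree lie $\ell$ disjoint copies of that tree. Contracting all these copies gives an $\ell$-lift of $K_n$, to which Theorem~\ref{T:lift} applies.
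\end{proof}

The proof of Theorem~\ref{T:lift} used regularity to guarantee that a large component survives. A general graph with many dominating sets may contain a very small set $S$ whose removal leaves only small components, and the procedure might use up all of $S$. Sections~\ref{S:frames} and \ref{S:blocks} deal with this difficulty.

\section{Reducing the general theorem}

We split Theorem~\ref{T:main} into two statements. One turns an almost complete bipartite graph into a book, and the other finds such a graph as a minor. After this section, it will remain to prove these two statements and to give the constructions.

\begin{dfn}
An \textsl{$(s,\rho)$-pair} is a bipartite graph with classes $A$ and $B$, both of size $s$, in which each vertex of $A$ has at most $\rho s$ non-neighbours in $B$.
\end{dfn}

\subsection{The weighting step}

As in \cite{Wales}, the condition on the two weights involves only their product.

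\begin{theorem}\label{T:weights}
Let $0<\rho\leq2^{-13}$, and let $a,b,s$ and $w_1\geq w_2$ be positive integers with
\[
aw_1\leq s/8,\qquad bw_2\leq s/8,\qquad 16s(32\rho)^{w_1w_2}\leq1.
\]
Then every $(s,\rho)$-pair contains $K^*_{a,b}$ as a minor.
\end{theorem}

\subsection{The connecting step}

\begin{dfn}
A \textsl{$k$-system} is a bipartite graph with classes $X$ and $Y$, together with an assignment of $k$ colours to $Y$, such that no vertex of $X$ has two neighbours of the same colour. A colour is \textsl{missing} at $x\in X$ if no neighbour of $x$ has that colour.
\end{dfn}

Exactly $k-d(x)$ colours are missing at $x$. Every subgraph of a $k$-system is a $k$-system, with the inherited classes and colours.

\begin{theorem}\label{T:connect}
Let $s$ be a sufficiently large integer, let $k=600s$, and let $s^{0.9}\leq D\leq s$. Let $F_0$ be a $k$-system with classes $X_0\neq\emptyset$ and $Y_0$, where $|X_0|\geq9|Y_0|$. Suppose that on average at most $D/2$ colours are missing at a vertex of $X_0$. Then $F_0$ has an $(s,2D/s)$-pair as a minor.
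\end{theorem}

\subsection{Proof of Theorem~\ref{T:main} and Corollary~\ref{C:dom}}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We may assume that $n$ is large, since the statement about books is vacuous when $cn<1$. We first show that, at the cost of changing $c$, we may also assume
\begin{align}\label{eq:qrange}
n^{-0.1}\leq q\leq10^{-13}.
\end{align}
Suppose that $q>10^{-13}$. The average degree of $G$ is at least $n/2-1$, so $G$ has a non-empty subgraph in which all closed neighbourhoods have size at least $n/4$. Colour this subgraph uniformly at random with $\floor{n/120}$ colours. A given colour is absent from a given closed neighbourhood with probability at most $e^{-30}<10^{-13}$, so some outcome is $10^{-13}$-deficient. Passing to this colouring divides $n$ by a bounded factor and increases $\log(1/q)/\log n$. If instead $q<n^{-0.1}$, we increase $q$ to $n^{-0.1}$, which divides $\log(1/q)$ by at most $10$.

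Now assume (\ref{eq:qrange}), and set $s=\floor{n/6000}$, $k=600s$ and $D=3qn$. Then $s^{0.9}\leq D\leq s$. Let $Y_0$ be the union of the $k$ smallest colour classes, and let $X_0=V(G)\setminus Y_0$. As $k\leq n/10$, we have $|X_0|\geq0.9|G|\geq9|Y_0|$. For each $x\in X_0$, and each of these $k$ colours that occurs in its neighbourhood, keep one edge from $x$ to a vertex of that colour. In the resulting $k$-system, the numbers of missing colours sum to at most $qn|G|\leq D|X_0|/2$. By Theorem~\ref{T:connect}, $G$ has an $(s,\rho)$-pair as a minor, where $\rho=2D/s\leq40000q$.

By (\ref{eq:qrange}), we have $\rho\leq2^{-13}$ and $32\rho\leq\sqrt q$. Choose $c$ small enough that $512c^2n^2\leq s^2$. Then $a\leq b\leq s/8$, so the integers $w_1=\floor{s/(8a)}$ and $w_2=\floor{s/(8b)}$ are positive, and
\[
w_1w_2\geq\frac{s^2}{256ab}\geq\frac{2\log n}{\log(1/q)}.
\]
It follows that $16s(32\rho)^{w_1w_2}\leq16s/n\leq1$, and Theorem~\ref{T:weights} gives a $K^*_{a,b}$ minor.

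For the bound on $h(G)$, take $a=b=\floor{cn\sqrt{\log(1/q)/\log n}}$. If this number is zero then the bound is trivial, and otherwise $K^*_{a,a}$ contains $K_{a+1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:dom}]
The case $n=1$ is trivial. For $n\geq2$, give each dominating set its own colour, colour any other vertices arbitrarily, and apply Theorem~\ref{T:main} with $q=1/n$.

Now let $\phi$ make $G$ an emulator of $H$, and let $V_1,\dotsc,V_n$ be a model of $K_n$ in $H$, where $n=h(H)$. Any walk in $H$ can be lifted to $G$ from any preimage of its first vertex. Hence each component of $G[\phi^{-1}(V_i)]$ maps onto $V_i$, and so has a neighbour in $\phi^{-1}(V_j)$ for every $j\neq i$. Contracting these components and deleting all other vertices gives a minor of $G$ with $n$ disjoint dominating sets.
\end{proof}

\section{Branch sets with two weights}

The following proof is a simple form of the random construction in \cite[Section~4]{Wales}, whose unweighted version is due to Thomason \cite{Thomason84,Thomason01}. We can afford to lose constant factors, and our graph is dense enough that most of the random sets are already connected.

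\begin{proof}[Proof of Theorem~\ref{T:weights}]
Put $p=2\rho$, and let $B'$ consist of the vertices of $B$ with at most $ps$ non-neighbours in $A$. Then $|B'|\geq s/2$, so each vertex of $A$ has at most $p|B'|$ non-neighbours in $B'$.

Take $2a$ \textsl{heavy} indices of weight $w_1$ and $2b$ \textsl{light} indices of weight $w_2$. Their total weight is at most $s/2$. Choose disjoint sets $A_j\subseteq A$ uniformly at random, and independently choose disjoint sets $B_j\subseteq B'$ uniformly at random, where $|A_j|=|B_j|$ is the weight of $j$. Call an index $j$ of weight $w$ \textsl{good} if it has the following properties.
\begin{enumerate}
\item Each vertex of $A_j$ is adjacent to more than half of $B_j$, and each vertex of $B_j$ has a neighbour in $A_j$.
\item At most $16p^ws$ vertices of $A$ have no neighbour in $B_j$.
\item For every heavy index $i$, there is an edge between $A_i$ and $B_j$.
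\end{enumerate}
Since $4p\leq2^{-10}$, the first property fails with probability at most
\[
w2^wp^{w/2}+wp^w\leq2w\cdot32^{-w}\leq1/16.
\]
The second fails with probability at most $1/16$, by Markov's inequality. Conditional on any $B_j$ with the second property, the third fails with probability at most
\[
2a(16p^w)^{w_1}\leq s(32\rho)^{w_1w_2}\leq1/16.
\]
So each index is good with probability at least $13/16$. By Markov's inequality, the probability that fewer than $a$ heavy indices are good is at most $3/8$, and the same holds for $b$ light indices. Some outcome therefore has $a$ good heavy indices and $b$ good light indices. Their sets $A_j\cup B_j$ are connected by the first property, and form a model of $K^*_{a,b}$ by the third.
\end{proof}

\section{Frames}\label{S:frames}

In this section and the next, $s$, $k$, $D$ and $F_0$ are as in Theorem~\ref{T:connect}. We may assume that $F_0$ has no $K_{2s}$ minor, since $K_{s,s}$ is an $(s,\rho)$-pair for every $\rho\geq0$.

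As is usual for extremal problems on minors \cite{Thomason01,Wales}, we work with a minimal member of a suitable class. Ours records the set $S$ mentioned at the end of Section~\ref{S:lifts}. For a subgraph $F$ of $F_0$ with classes $X$ and $Y$, define
\[
\psi(F)=\sum_{x\in X}\Big(1-\frac{k-d_F(x)}{D}\Big)-2|Y|.
\]
Deleting an edge lowers $\psi$ by $1/D$. Deleting a vertex of $X$ lowers it by at most $1$. Deleting a vertex $y\in Y$ adds $2-d_F(y)/D$ to it. We call $F$ \textsl{stable} if no induced subgraph of $F$ has a larger value of $\psi$.

\begin{lemma}\label{L:stable}
Let $F$ be stable, with classes $X$ and $Y$.
\begin{enumerate}
\item At most $D$ colours are missing at each vertex of $X$.
\item Each vertex of $Y$ has degree at least $2D$.
\item For each $A\subseteq X$, at most $|A|$ vertices of $Y$ have all their neighbours in $A$. In particular, $|Y|\leq|X|$.
\end{enumerate}
\end{lemma}

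\begin{proof}
Deleting a vertex that violates (1) or (2) would increase $\psi$. If $W$ is the set of vertices counted in (3), then deleting $A$ and then $W$ adds at least $2|W|-|A|$ to $\psi$, so $|W|\leq|A|$.
\end{proof}

\begin{dfn}
A \textsl{frame} is a pair $(F,S)$, where $F$ is a subgraph of $F_0$ with classes $X$ and $Y$, and $S\subseteq Y$, such that $\psi(F)>|Y|+|S|$ and each component of $F-S$ contains fewer than $s$ vertices of $X$.
\end{dfn}

The pair $(F_0,Y_0)$ is a frame, because $\psi(F_0)\geq|X_0|/2-2|Y_0|>2|Y_0|$. From now on, fix a frame $(F,S)$, with classes $X$ and $Y$, for which $|Y|+|S|$ is as small as possible and, subject to this, $\psi(F)$ is as large as possible.

The graph $F$ is stable, since an induced subgraph with larger $\psi$ would give a better frame. As $\psi(F)>0$, the set $X$ is non-empty, and Lemma~\ref{L:stable} gives $|X|\geq|Y|\geq k-D\geq s$.

\subsection{The size of $S$}

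We use the following theorem of Norin and Postle.

\begin{theorem}[{\cite[Theorem~3.2]{NP}}]\label{T:NP}
There is a constant $C$ such that, for all $t\geq3$, every bipartite graph with classes $A$ and $B$ and no $K_t$ minor has at most
\[
Ct\sqrt{\log t}\sqrt{|A||B|}+(t-2)(|A|+|B|)
\]
edges.
\end{theorem}

\begin{lemma}\label{L:Slarge}
We have $|S|\geq s^{-0.01}|X|$.
\end{lemma}

\begin{proof}
Each vertex of $Y\setminus S$ has fewer than $s$ neighbours. So the number of edges between $X$ and $S$ is at least $(k-D)|X|-s|Y|\geq598s|X|$. If the lemma were false, Theorem~\ref{T:NP} with $t=2s$ would bound this number by $(4+o(1))s|X|$ as $s\to\infty$.
\end{proof}

\subsection{Choosing the main colours}

Collect the components of $F-S$ greedily into \textsl{batches}, so that every batch has fewer than $2s$ vertices of $X$, and all but at most one have at least $s$. There are at most $2|X|/s$ batches. By Lemma~\ref{L:stable}(3), a batch has fewer than $2s$ vertices of $Y$. Vertices of one colour have disjoint neighbourhoods, each of size at least $2D$, so a batch has at most $s/D\leq s^{0.1}$ vertices of any one colour.

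Let $r=\ceil{s^{1/3}}$. A \textsl{test} for a batch $\Gamma$ is a set $J$ of at most $r$ unordered pairs of vertices of $X\cap\Gamma$. We write $W(J)$ for the set of $y\in Y\cap\Gamma$ such that $N_F(y)$ contains a pair from $J$.

We will declare some colours \textsl{main} and the rest \textsl{spare}, and use the same words for vertices of those colours. Main vertices will play the part of the fibres $Y_i$ in Section~\ref{S:lifts}, and spare vertices will connect them. Given such a choice, let $\mu(W)$ be the number of main vertices in a set $W$, and let
\[
\err(\Gamma)=\max_J\big(\mu(W(J))-|W(J)|/50\big),
\]
where $J$ ranges over the tests for $\Gamma$. The empty test shows that $\err(\Gamma)\geq0$.

\begin{lemma}\label{L:colours}
We can choose at least $6s$ main colours so that $\mu(S)\leq|S|/10$ and $\sum_\Gamma\err(\Gamma)\leq|S|/50$.
\end{lemma}

\begin{proof}
Make each colour main independently with probability $1/50$. The number of main colours is binomial with mean $12s$, so it is at least $6s$ with probability $1-o(1)$. By Markov's inequality, $\mu(S)\leq|S|/10$ with probability at least $4/5$.

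Fix a test $J$ for a batch $\Gamma$, and let $W(J)$ have $n_i$ vertices of colour $i$. Then $\sum_in_i^2\leq2s^{1.1}$, and Hoeffding's inequality \cite{Hoeffding} gives
\[
\mathbb{P}\big(\mu(W(J))-|W(J)|/50\geq s^{0.8}\big)\leq\exp\Big(-\frac{2s^{1.6}}{2s^{1.1}}\Big)=\exp(-\sqrt s).
\]
There are at most $(2s^2)^r=\exp(o(\sqrt s))$ tests for $\Gamma$, and $\err(\Gamma)\leq2s$ always. Hence $\mathbb{E}\err(\Gamma)\leq2s^{0.8}$. The expected sum over all batches is at most $4s^{-0.2}|X|$, which is $o(|S|)$ by Lemma~\ref{L:Slarge}. By Markov's inequality, the last condition holds with probability $1-o(1)$, so some outcome satisfies all three.
\end{proof}

\section{Building the blocks}\label{S:blocks}

We now run a version of the procedure of Section~\ref{S:lifts}, beginning with one block for each main vertex of $S$. A main vertex outside $S$ receives a block only when the procedure has split up much of its neighbourhood. Lemma~\ref{L:colours} will show that this is rare, so few vertices of $Y$ are used. The minimality of the frame will then guarantee that a large component survives.

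\begin{proof}[Proof of Theorem~\ref{T:connect}]
Fix main colours as in Lemma~\ref{L:colours}, and let $L=\ceil{s^{0.8}}$. We maintain the following objects.
\begin{itemize}
\item A subgraph $F^*$ of $F$, with classes $X^*$ and $Y^*$. Initially $F^*=F$.
\item A set of main vertices called \textsl{roots}. Initially these are the main vertices of $S$.
\item A set $U$ of spare vertices, initially empty.
\item A family of disjoint \textsl{blocks}, each connected in $F$ and labelled with a main colour. Each root lies in a block labelled with its own colour, and all other vertices of blocks belong to $U\cup(X\setminus X^*)$. Initially each root forms a block by itself.
\end{itemize}
Deleting a vertex from $F^*$ does not remove it from the roots, from $U$, or from its block.

A main vertex of $Y^*$ is \textsl{local} if it is not a root, and a spare vertex of $Y^*$ is \textsl{free} if it is not in $U$. Consider the subgraph of $F^*$ induced by $X^*$ and the free vertices outside $S$. The intersections of its components with $X^*$ are called \textsl{cells}. Each cell lies in a component of $F-S$, so it has fewer than $s$ vertices.

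We repeatedly perform the first of the following operations that is possible.
\begin{description}
\item[Clean] If $F^*$ is not stable, replace it with an induced subgraph having larger $\psi$.
\item[Trim] If a local vertex $y$ has $F^*$-neighbours in more than one cell, choose such a neighbour $x$ whose cell contains at most half of them, and delete the edge $xy$ from $F^*$. If $y$ has now been trimmed $L$ times, make it a root, forming a block by itself.
\item[Merge] If $F^*$ has a path $yxzx'y'$, where $z$ is free and $y,y'$ are roots of the same colour in different blocks, replace those blocks with their union together with $\{x,z,x'\}$. Add $z$ to $U$, and delete $x$ and $x'$ from $F^*$.
\end{description}
These operations preserve the stated properties of the blocks. Each makes $F^*$ smaller, so the procedure stops. Unless we say otherwise, our notation now refers to the final state.

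Let $P$ be the set of roots outside $S$, and let $\tau=\mu(S)+|P|$ be the total number of roots. Each merge reduces the number of blocks, so $|U|\leq\tau$. Put $R=Y\setminus Y^*$ and $\sigma=|S|+|R|$, and note that $\sigma>0$ by Lemma~\ref{L:Slarge}.

\begin{clm}\label{C:roots}
We have $\tau\leq\sigma/8$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{C:roots}]
Call a pair of vertices of $X$ \textsl{separated} if, at some time, both belonged to $X^*$ and they were in different cells. When an edge $xy$ is trimmed, $F^*$ is stable, so $y$ has at least $2D$ neighbours. Hence $x$ forms a separated pair with at least $D$ of the neighbours of $y$ that remain. Different trims at $y$ give different pairs, since $x$ is no longer a neighbour of $y$ in $F^*$ afterwards. For each $y\in P$, the set $N_F(y)$ therefore contains at least $LD\geq s^{1.7}$ separated pairs.

Let $\Gamma$ be a batch meeting $P$. It contains fewer than $2s^2$ separated pairs. Choose $r$ of them independently and uniformly at random. For each $y\in P\cap\Gamma$, the probability that $N_F(y)$ contains none of them is at most $\exp(-rs^{-0.3}/2)<1/(2s)$. So there is a test $J$, consisting of separated pairs, with $P\cap\Gamma\subseteq W(J)$.

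Let $z$ be a spare vertex of $W(J)$. Then $z\notin S$, and $N_F(z)$ contains a pair $\{x,x'\}$ from $J$. Edges at spare vertices are never trimmed. Thus at any time when $z$ was free and $x,x'\in X^*$, the vertices $x$ and $x'$ were in the same cell. As the pair is separated, $z$ ceased to be free at some point, so $z\in U\cup R$. The definition of $\err(\Gamma)$ now gives
\[
49|P\cap\Gamma|\leq49\mu(W(J))\leq|(U\cup R)\cap\Gamma|+50\err(\Gamma).
\]
Summing over batches, we obtain $49|P|\leq|U|+|R|+|S|\leq\tau+\sigma$. Since $\mu(S)\leq\sigma/10$, it follows that $49\tau\leq4.9\sigma+\tau+\sigma$, and so $\tau\leq\sigma/8$.
\end{proof}

\begin{clm}\label{C:large}
The subgraph of $F^*$ induced by $X^*$ and all the free vertices has a component $K$ containing at least $s$ vertices of $X^*$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{C:large}]
Let $S^*$ consist of the vertices of $Y^*$ that are roots or belong to $U$. By Claim~\ref{C:roots}, $|S^*|\leq\sigma/4$. Cleaning increases $\psi$. The merges lower it by at most $2|U|\leq\sigma/4$ in total. The trims lower it by at most $L|Y|/D\leq2s^{-0.1}|X|$, which is at most $\sigma/4$ by Lemma~\ref{L:Slarge}. Since $|Y|+|S|=|Y^*|+\sigma$, we have
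\[
\psi(F^*)>|Y^*|+\sigma/2\geq|Y^*|+|S^*|
\qquad\text{and}\qquad
|Y^*|+|S^*|<|Y|+|S|.
\]
By our choice of $(F,S)$, the pair $(F^*,S^*)$ is not a frame. So some component of $F^*-S^*$ has at least $s$ vertices of $X^*$. Its vertices in $Y^*$ are free or local. No trim is possible, so the neighbours of each local vertex lie in one cell, and are already joined through free vertices. Deleting the local vertices therefore leaves this component connected.
\end{proof}

For the rest of the proof, neighbourhoods and missing colours refer to the final graph $F^*$, which is stable.

We next choose a set $A$ of vertices of $K$. Start with a single cell in $K$. While $|A|<s$, choose a free vertex $z$ with neighbours both inside and outside $A$, which exists by Claim~\ref{C:large}. Add to $A$ the cells meeting $N(z)$, one at a time, stopping early if $|A|$ reaches $s$. The final set $A$ is a union of cells, and $s\leq|A|<2s$. Let $z^*$ be the last vertex chosen. Every other chosen vertex has its whole neighbourhood in $A$.

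Form a hypergraph $\mathcal H$ on $A$ whose edges are $e_1=N(z^*)\cap A$ and the sets $N(z)$, for all free $z$ with $N(z)\subseteq A$. Each cell in $A$ is connected by edges of $\mathcal H$, and the chosen vertices join these cells together. So $\mathcal H$ is connected, and its edges cover $A$. By Lemma~\ref{L:stable}(2), every edge other than $e_1$ has size at least $2D$.

Extend $e_1$ to a maximal sequence $e_1,\dotsc,e_m$ of pairwise disjoint edges such that, for each $j\geq2$, some edge $f_j$ meets both $e_j$ and $e_1\cup\dotsb\cup e_{j-1}$. Then $m-1<s/D$. Moreover, every edge meets $E=e_1\cup\dotsb\cup e_m$. Otherwise, by connectedness, some edge disjoint from $E$ would intersect an edge meeting $E$, and the sequence could be extended.

Mark one vertex of $e_1$. For each $j\geq2$, mark one vertex of $f_j\cap e_j$ and one of $f_j\cap(e_1\cup\dotsb\cup e_{j-1})$. Discard every main colour that is missing at a marked vertex. By Lemma~\ref{L:stable}(1), there are at most $(2m-1)D\leq3s$ of these. Also discard the colour of every local vertex with a neighbour in $A$. Such a vertex has all its neighbours in $A$, so by Lemma~\ref{L:stable}(3) this removes fewer than $2s$ further colours. At least $s$ main colours remain.

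Let $i$ be a remaining colour. If $x\in A$ and $i$ is not missing at $x$, then the neighbour of $x$ with colour $i$ is a root; let $\beta_i(x)$ be its block. No merge is possible, so $\beta_i$ takes at most one value on each edge of $\mathcal H$. It is defined at all marked vertices. By induction along $e_1,\dotsc,e_m$, using the edges $f_j$, it therefore takes exactly one value $B_i$ on $E$.

Finally, let $x\in A$. Some edge of $\mathcal H$ contains both $x$ and a vertex $x'\in E$. For each remaining colour $i$ that is missing at neither $x$ nor $x'$, we have $\beta_i(x)=\beta_i(x')=B_i$. Thus $x$ has a neighbour in all but at most $2D$ of the blocks $B_i$. These blocks are connected in $F$, and are disjoint from each other and from $A$. Contracting $s$ of them, and keeping $s$ vertices of $A$, gives an $(s,2D/s)$-pair.
\end{proof}

\section{Proof of tightness}

Both constructions rely on the counting method of Bollob\'as, Catlin and Erd\H{o}s \cite{BCE}. As in \cite[Section~7]{Wales}, we ignore whether the branch sets are connected, and find two of them with no edge in between.

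\begin{proof}[Proof of Theorem~\ref{T:tight}]
Delete each edge of $K_n$ independently with probability $q/2$, and give each vertex its own colour. By Markov's inequality, this colouring is $q$-deficient with probability at least $1/2$.

Suppose that $ab\geq n^2\log(1/q)/\log n$, and fix disjoint non-empty sets $A_1,\dotsc,A_a$ and $B_1,\dotsc,B_b$. The average of $|A_i||B_j|$ is at most $n^2/(4ab)$. By convexity, and since $q/2\geq q^2$,
\[
\sum_{i,j}(q/2)^{|A_i||B_j|}\geq ab\,q^{n^2/(2ab)}\geq\frac{ab}{\sqrt n}\geq\frac{n^{3/2}\log2}{\log n}.
\]
The events that $A_i$ is joined to $B_j$ are independent, so they all occur with probability at most $\exp(-n^{3/2}\log2/\log n)$. There are at most $n^2(n+1)^n$ choices of $a$, $b$ and the sets. Hence the probability that any such minor exists is $o(1)$, uniformly in $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:frac}]
Fix a prime $p>3C$, let $N=p^2+p+1$, and let $g$ be large in terms of $p$. Start with the complete graph on the points of $g$ disjoint projective planes of order $p$. Call a set of points \textsl{line-free} if it contains no line of any of the planes. Independently for each pair of planes, choose a uniformly random pair consisting of a line-free subset of each, and delete all edges between these two subsets. Let $G$ be the resulting graph.

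The non-neighbours of any vertex form a line-free set, so every line is dominating. Giving each line weight $1/(p+1)$ shows that the fractional domatic number is at least $gN/(p+1)>gp$. It therefore suffices to show that $h(G)<3g$ with positive probability.

Consider a model of $K_{3g}$. Two lines in one plane intersect, so at most $g$ branch sets contain a line. At most $g$ have $N$ or more vertices. This leaves at least $g$ line-free branch sets with fewer than $N$ vertices. Each of them shares a plane with at most $N^2$ branch sets, including itself. So we can greedily select $m=\ceil{g/N^2}$ of them, no two meeting the same plane.

Now fix any $m$ line-free sets, each with fewer than $N$ vertices and no two meeting the same plane. Two of these sets have no edge between them with probability at least $(4^{-N})^{N^2}$. These events are independent, since they involve different pairs of planes. The probability that some such family is pairwise joined by edges is therefore at most
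\[
(gN)^{Nm}\exp\Big(-4^{-N^3}\binom m2\Big),
\]
which tends to $0$ as $g\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCE} B.~Bollob\'as, P.~A. Catlin and P.~Erd\H{o}s, Hadwiger's conjecture is true for almost every graph, \emph{European J. Combin.} 1 (1980), 195--199.

\bibitem{BCMS} M.~Buci\'c, M.~Christoph, A.~M\"uyesser and R.~Steiner, Topological minors in typical lifts, arXiv:2407.10565 (2024).

\bibitem{DL} Y.~Drier and N.~Linial, Minors in lifts of graphs, \emph{Random Structures Algorithms} 29 (2006), 208--225.

\bibitem{DM} P.~Duchet and H.~Meyniel, On Hadwiger's number and the stability number, \emph{Ann. Discrete Math.} 13 (1982), 71--73.

\bibitem{Fox} J.~Fox, Constructing dense graphs with sublinear Hadwiger number, arXiv:1108.4953 (2011).

\bibitem{Hoeffding} W.~Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

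\bibitem{Kostochka} A.~V. Kostochka, Lower bound of the Hadwiger number of graphs by their average degree, \emph{Combinatorica} 4 (1984), 307--316.

\bibitem{MT} J.~S. Myers and A.~Thomason, The extremal function for noncomplete minors, \emph{Combinatorica} 25 (2005), 725--753.

\bibitem{NP} S.~Norin and L.~Postle, Connectivity and choosability of graphs with no $K_t$ minor, \emph{J. Combin. Theory Ser. B} 158 (2023), 283--300; arXiv:2004.10367.

\bibitem{NS} S.~Norin and R.~Steiner, A proof of the Linear Hadwiger Conjecture, arXiv:2610.05291 (2026).

\bibitem{Thomason84} A.~Thomason, An extremal function for contractions of graphs, \emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984), 261--265.

\bibitem{Thomason01} A.~Thomason, The extremal function for complete minors, \emph{J. Combin. Theory Ser. B} 81 (2001), 318--338.

\bibitem{TW} A.~Thomason and M.~Wales, On the extremal function for graph minors, \emph{J. Graph Theory} 101 (2022), 66--78.

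\bibitem{Wales} M.~Wales, The extremal function for structured sparse minors, arXiv preprint (October 2021).

\end{thebibliography}

\end{document}
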